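\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{maintheorem}{Main Theorems}
\newtheorem*{mainproblem}{Main Problems}
\numberwithin{definition}{section}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\D{{\mathbb{D}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\N{{\mathbb{N}}}
\def\UT{{\mathcal{U}_T}}
\def\MM{{\mathcal{M}}}
\def\e{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Composition invariance and algebrability of universal Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

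\begin{abstract}
We determine which compositions preserve the class $\UT(\Omega)$ of universal Taylor series, in the sense of Nestoridis, on a simply connected domain $\Omega\neq\C$, and we decide when this class contains an algebra. On the unit disc, only the non-constant affine maps preserve universality from the left and only the rotations preserve it from the right. Moreover there is no algebra: for every holomorphic $f$, the set of $\lambda$ for which $f^2+\lambda f$ is universal is polar. This settles three problems recorded by Charpentier, Manolaki and Maronikolakis. For general domains we find a dichotomy. If $\Omega$ is dense in the plane, then every non-constant polynomial preserves $\UT(\Omega)$ from the left and $\UT(\Omega)$ is densely strongly-algebrable, while all other domains behave like the disc. Finally, a holomorphic map between two simply connected domains preserves universality from the right if and only if it is an affine bijection.
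\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a simply connected domain in $\C$, different from $\C$; the basic example is the unit disc $\D$. We write $H(\Omega)$ for the Fr\'echet space of holomorphic functions on $\Omega$, and $S_n(f,\xi)$ for the Taylor polynomial of order $n$ of $f$ at $\xi\in\Omega$. Let $\MM(\Omega)$ be the family of non-empty compact subsets of $\C\setminus\Omega$ with connected complement. For such a set $K$, let $A(K)$ be the space of continuous functions on $K$ that are holomorphic in its interior, with the supremum norm $\|\cdot\|_K$. Our subject is the following class.

\begin{definition}[Universal Taylor series]\label{def-UT}
Fix $\xi\in\Omega$. A function $f\in H(\Omega)$ belongs to $\UT(\Omega)$ if, for every $K\in\MM(\Omega)$ and every $h\in A(K)$, some subsequence of $(S_n(f,\xi))_n$ converges to $h$ uniformly on $K$.
\end{definition}

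Nestoridis \cite{Ne96,Ne99} proved that $\UT(\Omega)$ is a dense $G_\delta$ subset of $H(\Omega)$, strengthening earlier results of Luh \cite{Luh} and of Chui and Parnes \cite{CP}. The class does not depend on the centre $\xi$, by the work of Melas and Nestoridis \cite{MN} and of M\"uller, Vlachou and Yavrian \cite{MVY}. Much is known about the growth, the gap structure and the boundary behaviour of its members. For instance, a function in $\UT(\D)$ omits at most one complex value (see \cite{CM,GK}). Far less is known about the operations that preserve the class, a topic promoted by Costakis \cite{Co}.

Charpentier, Manolaki and Maronikolakis \cite{CMM} studied this topic for \emph{Abel universal functions}, for which the dilates $f(r\,\cdot)$ on the unit circle play the role of the Taylor polynomials. They showed that every non-constant entire function preserves Abel universality from the left, and that Abel universal functions contain large algebras. They also showed that rotations are the only self-maps of $\D$, continuous up to the boundary, that preserve it from the right. They pointed out that the three corresponding questions are open for $\UT(\D)$, even in simple cases. We state these questions for arbitrary domains.

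\begin{mainproblem}
Let $\Omega$ and $\Omega'$ be simply connected domains different from $\C$.
\begin{enumerate}
\item For which holomorphic functions $g$ does $g\circ f$ belong to $\UT(\Omega)$ whenever $f\in\UT(\Omega)$ and the composition is defined?
\item For which holomorphic maps $\Phi:\Omega'\to\Omega$ does $f\circ\Phi$ belong to $\UT(\Omega')$ whenever $f\in\UT(\Omega)$?
\item Does $\UT(\Omega)$, together with the constants, contain an algebra that has a non-constant element?
\end{enumerate}
\end{mainproblem}

Concerning Problem (1), Costakis and Melas \cite{CM} found a function $f\in\UT(\D)$ with $e^f\in\UT(\D)$, and a zero-free $f\in\UT(\D)$ with $1/f\in\UT(\D)$. Problem (2) contains the question of conformal invariance. Using minimal thinness, Gardiner \cite{Ga} showed that universality can be destroyed by the conformal maps of the disc onto a strip, and by some automorphisms of the strip. His argument depends on the geometry of the strip and does not decide the case of the automorphisms of $\D$. As for Problem (3), the set $\UT(\D)\cup\{0\}$ is known to contain a dense subspace and a closed infinite dimensional subspace \cite{Ba,BGNP}. The methods that produce algebras of Abel universal functions \cite{BP,CMM} require multiplicative operators, and the maps $f\mapsto S_n(f,\xi)$ are not multiplicative.

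We solve all three problems. Let us call $g$ \emph{admissible} if it is entire, or if it is holomorphic on $\C\setminus\{\alpha\}$ with a non-removable singularity at some $\alpha\in\C$. By the result on omitted values quoted above, no other function can be composed with an element of $\UT(\D)$.

\begin{maintheorem}
Let $\Omega$ and $\Omega'$ be simply connected domains different from $\C$.
\begin{enumerate}
\item An admissible function $g$ has the property in Problem (1) if and only if $g$ is a polynomial of degree one, or $\Omega$ is dense in $\C$ and $g$ is any non-constant polynomial.
\item A holomorphic map $\Phi:\Omega'\to\Omega$ has the property in Problem (2) if and only if $\Phi$ is affine and $\Phi(\Omega')=\Omega$.
\item The answer to Problem (3) is positive if and only if $\Omega$ is dense in $\C$. In that case the algebra can be taken dense in $H(\Omega)$ and freely generated by an infinite set.
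\end{enumerate}
\end{maintheorem}

In particular $\UT(\D)$ contains no algebra, none of the maps $f\mapsto f^2$, $f\mapsto e^f$, $f\mapsto 1/f$ preserves it, and the rotations are the only holomorphic self-maps of $\D$ that preserve it. No boundary regularity of $\Phi$ is assumed. On the slit plane $\C\setminus[1,\infty)$, by contrast, the square of a universal Taylor series is always universal.

Our starting point is the existence of Ostrowski gaps \cite{GLM,MVY}: universal approximation can always be achieved along indices at which the Taylor polynomials have subexponential size on every disc. Along such indices, truncation is asymptotically multiplicative. A single function $f^2$ may well have gaps where $f$ has none. However, a subharmonicity argument shows that, for all $\lambda$ outside a polar set, the gaps of $f^2+\lambda f$ are also gaps of $f$. Problem (3) then becomes the question of whether a polynomial can act on $A(K)$ with dense range, and the answer depends on whether $K$ has interior points.

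For Problems (1) and (2) we must build universal functions while keeping control of the composed function at every scale, including the scales of the polynomials supplied by Runge's theorem, about which nothing is known. We do this by perturbing each such polynomial with powers of an auxiliary polynomial, which is small on the relevant compact sets and has a fixed derivative at the origin.

Section \ref{sec-tame} collects the tools related to gaps. Main Theorems (1) and (3) are proved in Section \ref{sec-left}, and Main Theorem (2) in Section \ref{sec-right}. In Section \ref{sec-ext} we treat the two-sided compositions $g\circ f\circ\Phi$. We also show there that, for each individual $f\in\UT(\Omega)$, the entire functions $g$ with $g\circ f\in\UT(\Omega)$ form a residual but Haar null set. In Section \ref{sec-res} we prove that $\UT(\D)$ nevertheless has a residual subset that is invariant under all automorphisms of the disc.

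\section{Ostrowski gaps and tame sets of indices}\label{sec-tame}

\subsection{Notation}\label{notation}
After a translation we assume that $0\in\Omega$, and all expansions are taken at $0$. By a \emph{germ} we mean a function holomorphic near $0$. For a germ $F=\sum_j a_j(F)z^j$, an integer $n\geq1$ and $R>0$, we put
\[
S_nF=S_n(F,0),\qquad [F]_{n,R}=\sum_{j=0}^n|a_j(F)|R^j .
\]
This is a submultiplicative seminorm. It is non-decreasing in $n$ and $R$, and it dominates $|S_nF|$ on $\overline{D(0,R)}$. We let $\Lambda=\{1,2,4,8,\dots\}$ be the set of powers of $2$. Note that $\UT(\Omega)$ is stable under the addition of entire functions and under multiplication by non-zero constants.

The union of two disjoint compact sets with connected complements has connected complement. We often use Runge's theorem in the following form: if $X\ni0$ is compact with connected complement, $v$ is holomorphic near $X$ and $m\geq0$, then $v$ is a uniform limit on $X$ of polynomials $p$ with $S_mp=S_mv$. This follows from the usual form applied to $(v-S_mv)/z^{m+1}$.

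Let $\mathcal K$ be the countable family of the non-empty sets $\overline{D(0,s)}\setminus(\Omega\cup V)$, where $s$ is a positive integer and $V$ is the open $1/s$-neighbourhood of a polygonal line from $0$ to $s+1$ with vertices in $\Q+i\Q$. Then $\mathcal K\subset\MM(\Omega)$, and for each $K\in\MM(\Omega)$ there are $\delta>0$ and $K'\in\mathcal K$ such that
\begin{equation}\label{eq-cofinal}
\{z\in\C\setminus\Omega:\operatorname{dist}(z,K)\leq\delta\}\subset K'.
\end{equation}
To see this, join $0$ to a large integer by a polygonal line that avoids $K$, continue along the real axis, and take $s$ large. We fix the following objects.
\begin{itemize}
\item $(K_k,h_k)_{k\geq1}$ is a sequence in which every pair formed by a set in $\mathcal K$ and a polynomial with coefficients in $\Q+i\Q$ occurs infinitely often.
\item $\phi:\Omega\to\D$ is a conformal bijection with $\phi(0)=0$, and $\gamma=\phi'(0)/2$.
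\item $L_k=\{z\in\Omega:|\phi(z)|\leq (k+1)/(k+2)\}$ for $k\geq0$. These closed Jordan domains exhaust $\Omega$.
\end{itemize}
By Mergelyan's theorem, $f\in H(\Omega)$ belongs to $\UT(\Omega)$ as soon as $\|S_{n_k}f-h_k\|_{K_k}\to0$ for some sequence $n_k\to\infty$.

Applying Runge's theorem to the function equal to $\phi/2$ near $L_k$ and to $0$ near $K_k$, we obtain, for every $k\geq1$ and $\eta>0$, a polynomial $q$ with
\begin{equation}\label{eq-q}
q(0)=0,\qquad q'(0)=\gamma,\qquad \|q\|_{L_k}\leq\tfrac12,\qquad\|q\|_{K_k}\leq\eta .
\end{equation}
It will be essential that $\gamma$ does not depend on $k$ or $\eta$.

\subsection{Tame sets}

\begin{definition}
An infinite set $N\subset\Lambda$ is \emph{tame} for a germ $F$ if
\[
\limsup_{n\to\infty,\ n\in N}\,[F]_{n,R}^{1/n}\leq1\qquad\text{for every }R>0.
\]
\end{definition}

We say that $f_1,\dots,f_s\in H(\Omega)$ are \emph{jointly universal} if, for every $K\in\MM(\Omega)$ and all polynomials $p_1,\dots,p_s$, there is one increasing sequence of indices along which $S_nf_i\to p_i$ uniformly on $K$ for each $i$. For $s=1$ this means that $f_1\in\UT(\Omega)$.

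The next proposition is a form of the theorem on Ostrowski gaps of \cite{GLM,MVY}. The possibility of restricting the indices to a sequence with bounded ratios, such as $\Lambda$, is due to Mouze \cite{Mo} in the case of the disc. We give a proof of the version that we need.

\begin{prop}\label{prop-tame}
Let $f_1,\dots,f_s$ be jointly universal, let $K\in\MM(\Omega)$ and let $p_1,\dots,p_s$ be polynomials. Then there is a set $N\subset\Lambda$, tame for each $f_i$, along which $S_nf_i\to p_i$ uniformly on $K$ for each $i$.
\end{prop}

\begin{lemma}\label{lem-lagrange}
Let $K\in\MM(\Omega)$. For every large $R$ there is $K'\in\MM(\Omega)$ containing $K$ such that $[p]_{n,R}\leq 33^n\|p\|_{K'}$ for all $n\geq1$ and all polynomials $p$ of degree at most $n$.
\end{lemma}

\begin{proof}
Let $R$ be so large that $D(0,R)$ contains $K$, and also contains $\Omega$ if $\Omega$ is bounded. Put $K'=K\cup[R,2R]$ if $\Omega$ is bounded, and $K'=\overline{D(0,2R)}\setminus\Omega$ otherwise. In both cases $K'\in\MM(\Omega)$, and $K'$ meets every circle $|z|=t$ with $R\leq t\leq2R$. In the second case this holds because the circle surrounds $K$, so that it cannot lie in the simply connected domain $\Omega$.

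Choose $\zeta_0,\dots,\zeta_n\in K'$ with $|\zeta_j|=R(1+j/n)$. Then $|\zeta_i-\zeta_j|\geq R|i-j|/n$, and Lagrange interpolation gives, for $|z|\leq R$,
\[
|p(z)|\leq\|p\|_{K'}\sum_{j=0}^n\frac{(3n)^n}{j!\,(n-j)!}=\frac{(6n)^n}{n!}\|p\|_{K'}\leq(6e)^n\|p\|_{K'}.
\]
The lemma follows from Cauchy's estimates, since $n+1\leq2^n$ and $12e<33$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tame}]
For each large integer $k$, we apply joint universality on the set given by Lemma \ref{lem-lagrange} with $R=k$. This yields integers $m_k\geq2m_{k-1}$ such that, for each $i$,
\[
\|S_{m_k}f_i-p_i\|_K\leq1/k\qquad\text{and}\qquad[f_i]_{m_k,k}\leq34^{m_k}.
\]
Let $F$ be one of the $f_i$, and choose $C,\rho>0$ with $|a_j(F)|\leq C\rho^{-j}$ for all $j$. Let $R\geq\rho$ and $0<\e<1$. Splitting the sum at $j=\e m_k$, we get, for $k\geq R$,
\[
[F]_{m_k,R}\leq C(m_k+1)(R/\rho)^{\e m_k}+(R/k)^{\e m_k}34^{m_k}.
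\]
Letting $k\to\infty$ and then $\e\to0$, we find that $\limsup_k[F]_{m_k,R}^{1/m_k}\leq1$ for every $R$.

Let $n_k\in\Lambda$ satisfy $m_k/2<n_k\leq m_k$. The set $N$ of these integers is tame for $F$. Moreover, on $\overline{D(0,R)}$,
\[
|S_{m_k}F-S_{n_k}F|\leq2^{-m_k/2}[F]_{m_k,2R}\to0 .
\]
Hence $N$ has the required properties.
\end{proof}

We next record two properties of tame sets. The second one is Ostrowski's classical overconvergence theorem.

\begin{lemma}\label{lem-mult}
Let $N\subset\Lambda$ be infinite.
\begin{enumerate}
\item The germs for which $N$ is tame form an algebra containing the constants. If $F_1,\dots,F_s$ belong to it and $P$ is a polynomial in $s$ variables, then along $N$
\[
S_n\bigl(P(F_1,\dots,F_s)\bigr)-P(S_nF_1,\dots,S_nF_s)\to0
\]
locally uniformly on $\C$.
\item If $N$ is tame for $F\in H(\Omega)$, then $S_nF\to F$ along $N$, locally uniformly on $\Omega$.
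\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion holds because the seminorms are submultiplicative. For the second it suffices to consider a product $G_1\cdots G_d$ of germs for which $N$ is tame. The polynomial $S_n(G_1\cdots G_d)$ is obtained from $S_nG_1\cdots S_nG_d$ by removing the terms of degree greater than $n$. On $\overline{D(0,R)}$ the sum of these terms has modulus at most $2^{-n}[G_1]_{n,2R}\cdots[G_d]_{n,2R}$, which tends to $0$ along $N$.

(2) Let $0<r<t<1$ and choose $R$ with $X:=\{|\phi|\leq t\}\subset D(0,R)$. The function $(F-S_nF)/\phi^{n+1}$ is holomorphic on $\Omega$. By the maximum principle,
\[
|F-S_nF|\leq(r/t)^{n+1}\bigl(\|F\|_X+[F]_{n,R}\bigr)\qquad\text{on }\{|\phi|\leq r\},
\]
and the right-hand side tends to $0$ along $N$.
\end{proof}

The last lemma of this section says that, in a polynomial family of germs, cancellation can create tame sets only for very few values of the parameter. Counting parameters in order to exclude common universality goes back to an example of Borichev (see \cite{AG}). We recall that countable unions of polar Borel sets are polar, and that polar sets have zero area; see \cite{Ra}.

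\begin{lemma}\label{lem-pencil}
Let $F_0,\dots,F_d$ be germs and put $G_\lambda=\sum_{i=0}^d\lambda^iF_i$. There is a polar set $E\subset\C$ such that, for $\lambda\notin E$, every set that is tame for $G_\lambda$ is tame for each $F_i$.
\end{lemma}

\begin{proof}
Fix an integer $R\geq1$. For $n\in\Lambda$ let $\mu_n$ be the maximum of $|a_j(F_i)|R^j$ over $0\leq i\leq d$ and $0\leq j\leq n$, and let it be attained for $j=j_n$. Put
\[
\pi_n(\lambda)=a_{j_n}(G_\lambda)R^{j_n}/\mu_n,
\]
with the convention that $\pi_n=1$ if $\mu_n=0$. Then $\pi_n$ is a polynomial of degree at most $d$ whose largest coefficient has modulus $1$, and
\begin{equation}\label{eq-pencil}
|\pi_n(\lambda)|\,[F_i]_{n,R}\leq(n+1)[G_\lambda]_{n,R},\qquad 0\leq i\leq d,\ \lambda\in\C .
\end{equation}
Clearly $|\pi_n(\lambda)|\leq(1+|\lambda|)^d$. If we write $\pi_n(\lambda)=c\prod_s(\lambda-\lambda_s)$, then
\[
1\leq|c|\prod_s(1+|\lambda_s|)\leq2^d|c|\prod_s\max(1,|\lambda_s|).
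\]
By Jensen's formula, the mean of $\log|\pi_n|$ over the unit circle is therefore at least $-d\log2$. Since $\sum_{n\in\Lambda}1/n<\infty$, these two bounds show that
\[
u_R(\lambda)=\sum_{n\in\Lambda}\frac1n\log|\pi_n(\lambda)|
\]
is subharmonic on $\C$ and not identically $-\infty$. Thus $E_R=\{u_R=-\infty\}$ is polar. For $\lambda\notin E_R$ the series converges, so that $|\pi_n(\lambda)|^{1/n}\to1$. In view of \eqref{eq-pencil}, we can take $E=\bigcup_{R}E_R$.
\end{proof}

\section{Composition from the left and algebrability}\label{sec-left}

In this section we first identify the functions that preserve $\UT(\Omega)$ from the left. The part of the proof that deals with polynomials then gives the answer to the algebrability problem.

\subsection{Main result}

\begin{theorem}\label{thm-left}
For an admissible function $g$, the following are equivalent:
\begin{enumerate}
\item $g\circ f\in\UT(\Omega)$ for every $f\in\UT(\Omega)$ whose range lies in the domain of $g$;
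\item $g$ is a polynomial of degree one, or $\Omega$ is dense in $\C$ and $g$ is a non-constant polynomial.
\end{enumerate}
\end{theorem}

The theorem will follow from three propositions. The first one excludes all functions other than polynomials. It involves an auxiliary germ $\Phi$, which may be taken to be the identity until Section \ref{sec-ext}.

\begin{prop}\label{prop-trans}
Let $g$ be holomorphic on $\C\setminus\{\alpha\}$ and not a polynomial, and let $\Phi$ be a germ with $\Phi(0)=0$ and $\Phi'(0)\neq0$. Then there is $f\in\UT(\Omega)$, omitting the value $\alpha$, such that the germ $g\circ f\circ\Phi$ has no tame set.
\end{prop}

\begin{proof}
We may assume that $\alpha=0$. No derivative of $g$ vanishes identically, so there is $w_0\neq0$ such that
\[
b_l:=g^{(l)}(w_0)\,w_0^l/l!\neq0\qquad\text{for all }l\geq1.
\]
Put $\beta=\gamma\Phi'(0)$. For a germ $P$ with $P(0)=w_0$ we write $TP=g\circ P\circ\Phi$. Note that $S_n(TP)$ depends only on $S_nP$. If $q(0)=0$, $q'(0)=\gamma$, $j\geq1$ and $\lambda\in\C$, then near $0$
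\[
T\bigl(P(1+\lambda q^j)\bigr)=TP+\sum_{l\geq1}\lambda^l\Bigl(\frac{g^{(l)}(P)\,P^l}{l!}\,q^{jl}\Bigr)\circ\Phi ,
\]
and the germ that multiplies $\lambda^l$ is $b_l\beta^{jl}z^{jl}+O(z^{jl+1})$. This gives the key observation.

\smallskip
\noindent$(*)$ \emph{The Taylor coefficients of $T(P(1+\lambda q^j))$ of index less than $j$ do not depend on $\lambda$. For $l\geq1$, the coefficient of index $jl$ is a polynomial in $\lambda$ of degree $l$ with leading coefficient $b_l\beta^{jl}$, whatever $P$ is.}
\smallskip

Let $f_0=w_0$, and choose $n_0\in\Lambda$ with $2^{-n_0}\leq|b_1|$. We construct polynomials $f_k$ and integers $n_0<n_1<\cdots$ in $\Lambda$ such that, for $k\geq1$:
\begin{enumerate}[(a)]
\item $\deg f_k\leq n_k$ and $S_{n_{k-1}}f_k=f_{k-1}$;
\item $f_k$ has no zeros in $L_k$, and $|f_k/f_{k-1}-1|\leq3\cdot2^{-k}$ on $L_{k-1}$;
\item $\|f_k-h_k\|_{K_k}\leq2^{1-k}$;
\item $|a_n(Tf_k)|\geq(|\beta|/2)^n$ for all $n\in\Lambda$ with $n_{k-1}<n\leq n_k$.
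\end{enumerate}
Suppose that $f_{k-1}$ and $m=n_{k-1}$ have been found, and note that $m\geq k$.

\smallskip
\textbf{Step 1: approximation.} The polynomial $f_{k-1}$ has a holomorphic logarithm near $L_{k-1}$. Applying Runge's theorem to this logarithm, we find polynomials $u$ such that $S_m(e^u)=f_{k-1}$ and $e^u$ is arbitrarily close to $f_{k-1}$ on $L_{k-1}$. We apply Runge's theorem again, to the function equal to $e^u$ near $L_k$ and to $h_k$ near $K_k$. We obtain a polynomial $p$ without zeros in $L_k$ such that
\[
S_mp=f_{k-1},\qquad\|p/f_{k-1}-1\|_{L_{k-1}}\leq2^{-k},\qquad\|p-h_k\|_{K_k}\leq2^{-k}.
\]

\smallskip
\textbf{Step 2: the perturbation.} Take $q$ as in \eqref{eq-q}, with $\eta\leq1/2$ and $\eta\|p\|_{K_k}\leq2^{-k}$. Choose $\ell\in\Lambda$ with $\ell\geq2\deg q+1$. Then choose $J\in\Lambda$ so large that $J>m$, $J\geq\deg p$ and
\begin{equation}\label{eq-J}
|b_l|(2\ell)^{-l}\geq2^{-J},\qquad1\leq l\leq\ell .
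\end{equation}
We set
\[
n_k=\ell J,\qquad f_k=p\,\Pi,\qquad \Pi=\prod_{j\in\Lambda,\ m<j\leq J}(1+\lambda_jq^j),
\]
where the numbers $\lambda_j\in\overline\D$ are still to be chosen. Since $\deg f_k\leq J+2J\deg q$, property (a) holds. Sums of distinct powers of $2$ are distinct, so $|\Pi-1|\leq\sum_{i>m}|q|^i$. This is at most $2^{-m}\leq2^{-k}$ on $L_k$, and at most $\eta$ on $K_k$. Hence (b) and (c) hold for every choice of the $\lambda_j$.

\smallskip
\textbf{Step 3: choice of the parameters.} We choose the $\lambda_j$ in increasing order of $j$. Let $j<J$. By $(*)$, the coefficient $a_j(Tf_k)$ does not depend on the later parameters, and it is an affine function of $\lambda_j$ with slope $b_1\beta^j$. One of the values $\lambda_j=\pm1$ therefore gives
\[
|a_j(Tf_k)|\geq|b_1||\beta|^j\geq(|\beta|/2)^j.
\]
It remains to choose $\lambda_J$. The coefficients $a_{lJ}(Tf_k)$, $1\leq l\leq\ell$, are polynomials in $\lambda_J$ with at most $\ell^2$ roots altogether. Comparing areas, we find $\lambda_J\in\overline\D$ at distance at least $1/(2\ell)$ from all these roots. By $(*)$ and \eqref{eq-J},
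\[
|a_{lJ}(Tf_k)|\geq|b_l||\beta|^{lJ}(2\ell)^{-l}\geq(|\beta|/2)^{lJ},\qquad1\leq l\leq\ell .
\]
Every $n\in\Lambda$ with $J\leq n\leq n_k$ is of the form $lJ$, so (d) holds. This completes the induction.

\smallskip
By (b) and the standard facts on infinite products, $(f_k)$ converges locally uniformly on $\Omega$ to a zero-free function $f$. By (a) we have $S_{n_k}f=f_k$, so $f\in\UT(\Omega)$ by (c). Finally, (d) gives $[Tf]_{n,4/|\beta|}\geq2^n$ for all $n\in\Lambda$ with $n>n_0$. Thus $Tf$ has no tame set.
\end{proof}

We turn to polynomials. When $\Omega$ is not dense, the obstruction applies to \emph{every} function $f$. Its last step is of the same nature as the reason why translations on $H(\C)$ admit no hypercyclic algebra \cite{ACPS}.

\begin{prop}\label{prop-nondense}
Assume that $\Omega$ is not dense in $\C$. Let $f\in H(\Omega)$ and let $P$ be a polynomial of degree $d\geq2$. Then, for all $\lambda$ outside a polar set, neither $P(f)+\lambda f$ nor $P(f+\lambda)$ belongs to $\UT(\Omega)$.
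\end{prop}

\begin{proof}
Let $P_\lambda(w)$ stand for either $P(w)+\lambda w$ or $P(w+\lambda)$. Then $P_\lambda(f)$ is a polynomial in $\lambda$, and one of its coefficients (that of $\lambda$, respectively of $\lambda^{d-1}$) has the form $af+b$ with $a\neq0$. By Lemma \ref{lem-pencil}, for $\lambda$ outside a polar set, every tame set for $P_\lambda(f)$ is tame for $f$. Fix such a $\lambda$, put $Q=P_\lambda$, and suppose that $Q(f)\in\UT(\Omega)$.

Let $K=\overline{D(z_0,\delta)}$ be a closed disc in $\C\setminus\Omega$, let $t\geq1$ and put $h(z)=t(z-z_0)/\delta$. By Proposition \ref{prop-tame}, $S_n(Q(f))\to h$ uniformly on $K$ along a set $N$ that is tame for $Q(f)$, and hence for $f$. By Lemma \ref{lem-mult}, $Q(S_nf)\to h$ uniformly on $K$ along $N$. In particular $(S_nf)_{n\in N}$ is uniformly bounded on $K$. Montel's theorem provides a holomorphic function $u$ on $D(z_0,\delta)$ with $Q\circ u=h$.

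Since $|Q\circ u|\leq t$, we have $|u|\leq Ct^{1/d}$, where $C$ depends only on $Q$. Thus $|u'(z_0)|\leq Ct^{1/d}/\delta$. Moreover $u(z_0)$ is a root of $Q$. If $M$ is the maximum of $|Q'|$ over these roots, then
\[
t=\delta\,|Q'(u(z_0))\,u'(z_0)|\leq CMt^{1/d}.
\]
As $d\geq2$, this is false for large $t$.
\end{proof}

When $\Omega$ is dense, the sets in $\MM(\Omega)$ have no interior points and the equation $Q\circ u=h$ can be solved for a dense set of $h$. This lifting step is analogous to the one used on arcs in \cite[Section 2]{CMM}. For the device of avoiding values by a small translation, see \cite{An}.

\begin{prop}\label{prop-dense}
Assume that $\Omega$ is dense in $\C$. If $f_1,\dots,f_s$ are jointly universal and $P$ is a non-constant polynomial in $s$ variables, then $P(f_1,\dots,f_s)\in\UT(\Omega)$.
\end{prop}

\begin{proof}
Choose $a,b\in\C^s$ such that $Q(w)=P(a+wb)$ is non-constant. Let $K\in\MM(\Omega)$ and let $u$ be a polynomial. By Proposition \ref{prop-tame}, there is a set, tame for all the $f_i$, along which $S_nf_i\to a_i+b_iu$ uniformly on $K$. Along this set $S_n(P(f_1,\dots,f_s))\to Q\circ u$ uniformly on $K$, by Lemma \ref{lem-mult}. It is therefore enough to show that the functions $Q\circ u$, with $u$ a polynomial, are dense in $A(K)$.

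By Mergelyan's theorem it suffices to approximate a non-constant polynomial $h$. The set $K$ has empty interior, and $h$ is a local homeomorphism off a finite set. Hence $h(K)$ is a countable union of nowhere dense compact sets, and by Baire's theorem it is nowhere dense. After adding an arbitrarily small constant to $h$, we may thus assume that $h(K)$ does not meet the finite set $Z$ of critical values of $Q$.

Since $\C\setminus K$ is connected, $K$ has an open neighbourhood $V$ with simply connected components such that $h(V)\cap Z=\emptyset$. The map $Q:\C\setminus Q^{-1}(Z)\to\C\setminus Z$ is a covering, so $h=Q\circ v$ for some $v$ holomorphic on $V$. By Runge's theorem, $v$ is a uniform limit of polynomials on $K$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-left}]
Polynomials of degree one obviously preserve $\UT(\Omega)$, so (2) implies (1) by Proposition \ref{prop-dense} with $s=1$. Assume now (1). Then $g$ is not constant, and it is a polynomial by Propositions \ref{prop-trans} and \ref{prop-tame}. If $f\in\UT(\Omega)$, then $g(f+\lambda)\in\UT(\Omega)$ for every $\lambda\in\C$. By Proposition \ref{prop-nondense}, either $g$ has degree one or $\Omega$ is dense.
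\end{proof}

\subsection{Algebrability of $\UT(\Omega)$}
A sequence $(f_j)_j$ in $H(\Omega)$ \emph{freely generates} a unital subalgebra if its terms are algebraically independent. Following \cite{BG,CMM}, we call a subset of $H(\Omega)$ \emph{densely strongly-algebrable} if it contains all the non-constant elements of a dense subalgebra that is freely generated by an infinite set.

\begin{theorem}\label{thm-algebra}
The following are equivalent:
\begin{enumerate}
\item $\Omega$ is dense in $\C$;
\item $\UT(\Omega)$ is densely strongly-algebrable;
\item $\UT(\Omega)\cup\C$ contains a subalgebra of $H(\Omega)$ with a non-constant element;
\item there is $f\in H(\Omega)$ such that $f^2+\lambda f\in\UT(\Omega)$ for a non-polar set of $\lambda$.
\end{enumerate}
When these conditions hold, a residual set of sequences in $H(\Omega)^\N$ freely generate an algebra as in (2).
\end{theorem}

\begin{proof}
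Clearly (2) implies (3). If $f$ is non-constant, then so is $f^2+\lambda f$ for every $\lambda$; hence (3) implies (4). Proposition \ref{prop-nondense} shows that (4) implies (1).

Assume (1). Fix $K\in\mathcal K$, integers $s,k\geq1$, and polynomials $p_1,\dots,p_s$ with coefficients in $\Q+i\Q$. Consider the sequences $(f_j)_j\in H(\Omega)^\N$ for which there is $n\geq k$ with $\|S_nf_j-p_j\|_K<1/k$ for $1\leq j\leq s$. They form an open set. This set is dense, because by Runge's theorem the polynomials $p$ with $\|p-p_j\|_K<1/k$ are dense in $H(\Omega)$, and $S_np=p$ for large $n$. The sequences that meet a given non-empty open subset of $H(\Omega)$ also form a dense open set.

By Baire's theorem, a residual set of sequences $(f_j)_j$ are dense in $H(\Omega)$ and such that $f_1,\dots,f_s$ are jointly universal for every $s$. For such a sequence and any non-constant polynomial $P$, Proposition \ref{prop-dense} shows that $P(f_1,\dots,f_s)$ belongs to $\UT(\Omega)$. In particular it is not zero, so the $f_j$ are algebraically independent. This proves (2) and the last assertion.
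\end{proof}

\section{Composition from the right}\label{sec-right}

Let $\Omega'\neq\C$ be a second simply connected domain. This section is devoted to the following result.

\begin{theorem}\label{thm-right}
Let $\Phi:\Omega'\to\Omega$ be holomorphic. Then $f\circ\Phi\in\UT(\Omega')$ for every $f\in\UT(\Omega)$ if and only if $\Phi$ is affine and $\Phi(\Omega')=\Omega$. In particular, a holomorphic self-map of $\D$ preserves $\UT(\D)$ if and only if it is a rotation.
\end{theorem}

If $\Phi$ is an affine bijection, then $S_n(f\circ\Phi,\xi)=S_n(f,\Phi(\xi))\circ\Phi$, so the condition is sufficient. For the converse we may assume that $\Phi$ is not constant. Since universality does not depend on the centre, we can translate both domains so that
\begin{equation}\label{eq-normal}
0\in\Omega',\qquad\Phi(0)=0,\qquad\Phi'(0)\neq0.
\end{equation}
By Proposition \ref{prop-tame}, applied on $\Omega'$ with $K=\{z_1,z_2\}$, it then suffices to prove the next statement.

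\begin{prop}\label{prop-right}
Assume that $\Phi:\Omega'\to\Omega$ satisfies \eqref{eq-normal} and is not an affine bijection. Then there are $f\in\UT(\Omega)$ and distinct points $z_1,z_2\in\C\setminus\Omega'$ such that $F=f\circ\Phi$ satisfies
\[
S_nF(z_1)-S_nF(z_2)\to0
\]
along every set that is tame for $F$.
\end{prop}

We need three lemmas. The first one bounds a Taylor polynomial of a germ in terms of the Taylor polynomials of its powers.

\begin{lemma}\label{lem-square}
Let $\psi$ be a germ, $n\geq1$, $R>0$ and $J\in\Lambda$. If $[\psi^j]_{n,R}\leq e^n$ for all $j\in\Lambda$ with $j\leq J$, then
\[
|S_n\psi(z)|\leq1+e^{n/J}\qquad\text{for }|z|\leq e^{-2}R.
\]
\end{lemma}

\begin{proof}
Put $p_j=S_n(\psi^j)$ and let $|z|\leq e^{-2}R$. Since $p_{2j}=S_n(p_j^2)$, for $j\in\Lambda$ with $j<J$ we have
\[
|p_j(z)^2-p_{2j}(z)|\leq e^{-2n}[\psi^j]_{n,R}^2\leq1 .
\]
We may assume that $x=|p_1(z)|-1$ is at least $1$. If $|p_j(z)|\geq1+x^j$, then $|p_{2j}(z)|\geq(1+x^j)^2-1\geq1+x^{2j}$. By induction, $x^J\leq|p_J(z)|\leq e^n$.
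\end{proof}

\begin{lemma}\label{lem-prob}
Let $G_0,G_1$ be germs with $[G_1]_{n,R}>0$, let $t>0$, and let $\lambda$ be uniformly distributed in $\overline\D$. Then the probability that $[G_0+\lambda G_1]_{n,R}\leq t$ is at most $4t^2/[G_1]_{n,R}^2$.
\end{lemma}

\begin{proof}
By the triangle inequality, any two values of $\lambda$ with this property are at distance at most $2t/[G_1]_{n,R}$.
\end{proof}

\begin{lemma}\label{lem-random}
Let $\psi$ be a germ whose Taylor series has finite radius of convergence. There is a Borel probability measure $\mu$ on $H(\C)$ with the following property: for every germ $G$ and $\mu$-almost every $v\in H(\C)$, the germ $G+v\circ\psi$ has no tame set.
\end{lemma}

\begin{proof}
Choose $R$ such that $e^{-2}R$ exceeds the radius of convergence. By Cauchy's estimates, $A_n=\max_{|z|\leq e^{-2}R}|S_n\psi(z)|$ tends to $\infty$. Below, $n$ runs through the elements of $\Lambda$ with $A_n>2$.

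Let $J_n$ be the least element of $\Lambda$ with $1+e^{n/J_n}<A_n$. Then $J_n=1$ or $J_n\leq2n/\log(A_n-1)$, so that $J_n=o(n)$. By Lemma \ref{lem-square} there is $j_n\leq J_n$ with $[\psi^{j_n}]_{n,R}>e^n$. Let the $\lambda_n$ be independent and uniformly distributed in $\overline\D$. Since $j_n=o(n)$, the series
\[
v(w)=\sum_n\lambda_ne^{-n/2}w^{j_n}
\]
converges normally on compact subsets of $\C$. We let $\mu$ be the law of $v$.

Fix $G$ and $n$, and condition on all the variables other than $\lambda_n$. By Lemma \ref{lem-prob}, the probability that $[G+v\circ\psi]_{n,R}\leq e^{n/4}$ is at most $4e^{-n/2}$. By the Borel--Cantelli lemma, almost surely this inequality holds for only finitely many $n\in\Lambda$, and then there is no tame set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-right}]
We distinguish three cases.

\smallskip
\textbf{Case I:} $\Phi$ is not the restriction of an entire function.

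The Taylor series of $\Phi$ then has finite radius of convergence. Let $f_0\in\UT(\Omega)$. By Lemma \ref{lem-random} there is an entire function $v$ such that $(f_0+v)\circ\Phi$ has no tame set. The function $f=f_0+v$ belongs to $\UT(\Omega)$, and the conclusion holds vacuously for any two points of $\C\setminus\Omega'$.

\smallskip
\textbf{Case II:} $\Phi$ is affine and $\Phi(\Omega')\neq\Omega$.

The simply connected domain $\Omega''=\{z\in\C:\Phi(z)\in\Omega\}$ strictly contains $\Omega'$. A punctured domain is not simply connected, so $\Omega''\setminus\Omega'$ contains two distinct points $z_1,z_2$. Take $f\in\UT(\Omega)$. After adding a linear function to $f$, we may assume that $F=f\circ\Phi\in H(\Omega'')$ satisfies $F(z_1)=F(z_2)$. It remains to apply Lemma \ref{lem-mult}(2) on $\Omega''$.

\smallskip
\textbf{Case III:} $\Phi$ extends to an entire function that is not affine.

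All but finitely many values are taken by $\Phi$ at two or more points; this is clear for polynomials and follows from Picard's theorem otherwise. As $\C\setminus\Omega$ is infinite, there are $z_1\neq z_2$ with $\Phi(z_1)=\Phi(z_2)\notin\Omega$. These points lie outside $\Omega'$. Put $\beta=\gamma\Phi'(0)$ and fix $R$ with
\[
|\beta|R>e\qquad\text{and}\qquad |z_1|,|z_2|\leq e^{-6}R .
\]
Starting from $f_0=0$ and $n_0=2$, we construct polynomials $f_k$ and integers $n_0<n_1<\cdots$ in $\Lambda$ such that, for $k\geq1$ and with $F_k=f_k\circ\Phi$:
\begin{enumerate}[(a)]
\item $\deg f_k\leq n_k$ and $S_{n_{k-1}}f_k=f_{k-1}$;
\item $\|f_k-f_{k-1}\|_{L_k}\leq2^{1-k}$ and $\|f_k-h_k\|_{K_k}\leq2^{1-k}$;
\item for every $n\in\Lambda$ with $n_{k-1}<n\leq n_k$,
\[
[F_k]_{n,R}>e^{n/2}\qquad\text{or}\qquad|S_nF_k(z_1)-S_nF_k(z_2)|\leq2e^{-n}.
\]
\end{enumerate}

Suppose that $f_{k-1}$ and $m=n_{k-1}\geq k$ have been found. Runge's theorem gives a polynomial $p$ with
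\[
S_mp=f_{k-1},\qquad\|p-f_{k-1}\|_{L_k}\leq2^{-k},\qquad\|p-h_k\|_{K_k}\leq2^{-k}.
\]
Take $q$ as in \eqref{eq-q} with $\eta=1/2$. The function $\psi=q\circ\Phi$ is entire, and $\psi(z)=\beta z+O(z^2)$. Since $\psi$ and $p\circ\Phi$ are entire, we can choose $J\in\Lambda$, $J>m$, so large that for all $n\geq J$
\begin{equation}\label{eq-large}
\begin{gathered}
{[\psi^j]_{n,R}}\leq e^n\quad\text{for }1\leq j\leq m,\\
|\psi-S_n\psi|\leq1\quad\text{and}\quad|p\circ\Phi|\leq e^{2n}\quad\text{on }\overline{D(0,R)}.
\end{gathered}
\end{equation}
Let $n_k\in\Lambda$ be at least $\max(\deg p,J\deg q)$, and put
\[
f_k=p+\sum_{j\in\Lambda,\ m<j\leq J}\lambda_jq^j,\qquad\text{so that}\qquad F_k=p\circ\Phi+\sum_{j\in\Lambda,\ m<j\leq J}\lambda_j\psi^j ,
\]
where $\lambda_j\in\overline\D$. On $L_k\cup K_k$ we have $|f_k-p|\leq2^{-m}\leq2^{-k}$. Hence (a) and (b) hold for every choice of the $\lambda_j$.

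To obtain (c), call an index $n\in\Lambda\cap(m,n_k]$ \emph{active} if $[\psi^j]_{n,R}>e^n$ for some $j\in\Lambda\cap(m,J]$. Let the $\lambda_j$ be independent and uniformly distributed in $\overline\D$. By Lemma \ref{lem-prob}, the first alternative in (c) fails at a given active index $n$ with probability at most $4e^{-n}$. Since $\sum_{n\geq4}4e^{-n}<1$, we can fix the $\lambda_j$ so that this alternative holds at all active indices.

Every $n\in\Lambda\cap(m,J]$ is active, because $[\psi^n]_{n,R}=(|\beta|R)^n>e^n$. So an index $n\in\Lambda\cap(m,n_k]$ that is not active satisfies $n>J$. For such an $n$, the first line of \eqref{eq-large} shows that $[\psi^j]_{n,R}\leq e^n$ for \emph{all} $j\in\Lambda$ with $j\leq J$. By Lemma \ref{lem-square} and the second line of \eqref{eq-large}, on $\overline{D(0,e^{-2}R)}$ we have
\[
|\psi|\leq2+e^{n/J}\leq e^{2n/J},\qquad\text{and hence}\qquad|F_k|\leq(J+1)e^{2n}\leq e^{3n}.
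\]
Cauchy's estimates now give
\[
|F_k(z)-S_nF_k(z)|\leq e^{3n}\sum_{i>n}e^{-4i}\leq e^{-n}\qquad\text{for }|z|\leq e^{-6}R .
\]
Since $F_k(z_1)=F_k(z_2)$, the second alternative in (c) holds. This completes the induction.

By (a) and (b), the sequence $(f_k)$ converges in $H(\Omega)$ to a function $f$ with $S_{n_k}f=f_k$, and $f\in\UT(\Omega)$. As $\Phi(0)=0$, the function $F=f\circ\Phi$ satisfies $S_nF=S_nF_k$ for $n\leq n_k$. If $N$ is tame for $F$, the first alternative in (c) fails for all large $n\in N$. The second one therefore holds for these $n$, which is the desired conclusion.
\end{proof}

\begin{remark}\label{rem-mobius}{\rm
For an automorphism $\Phi$ of $\D$ with $\Phi(0)\neq0$ there is a shorter argument, which gives more. We have $|a_n(\Phi)|^{1/n}\to|\Phi(0)|>0$, so $\Phi$ has no tame set. By Lemma \ref{lem-pencil}, for every $f\in H(\D)$ the set of $\lambda$ with $(f+\lambda z)\circ\Phi\in\UT(\D)$ is polar.}
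\end{remark}

\section{Extensions and applications}\label{sec-ext}

\subsection{Composition on both sides}
One may wonder whether a composition from the left can undo the effect of a composition from the right. This never happens.

\begin{theorem}\label{thm-both}
Let $g$ be admissible and let $\Phi:\Omega'\to\Omega$ be holomorphic. Then $g\circ f\circ\Phi\in\UT(\Omega')$ for every $f\in\UT(\Omega)$ whose range lies in the domain of $g$ if and only if $\Phi$ is an affine bijection and $g$ satisfies condition (2) of Theorem \ref{thm-left}.
\end{theorem}

\begin{proof}
In view of Theorem \ref{thm-left}, we only have to show that the invariance property forces $\Phi$ to be an affine bijection. By Proposition \ref{prop-trans} there are universal functions omitting any given value, so the property is not vacuous. Hence $g$ and $\Phi$ are not constant, and we may assume \eqref{eq-normal}. By Propositions \ref{prop-trans} and \ref{prop-tame}, $g$ is a polynomial, say of degree $d\geq1$.

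Suppose that $\Phi$ is not an affine bijection, and take $f$, $F$, $z_1$ and $z_2$ from Proposition \ref{prop-right}. The function $G_\lambda=g(F+\lambda)$ belongs to $\UT(\Omega')$ for every $\lambda$. Its coefficient of $\lambda^{d-1}$ has the form $aF+b$ with $a\neq0$. By Lemma \ref{lem-pencil} we can fix $\lambda$ such that every tame set for $G_\lambda$ is tame for $F$. Proposition \ref{prop-tame} and Lemma \ref{lem-mult} then give a set $N$, tame for $F$, along which
\[
g\bigl(S_nF(z_1)+\lambda\bigr)\to0\qquad\text{and}\qquad g\bigl(S_nF(z_2)+\lambda\bigr)\to1 .
\]
Along $N$ the numbers $S_nF(z_1)$ and $S_nF(z_2)$ are therefore bounded, and by Proposition \ref{prop-right} their difference tends to $0$. This contradicts the uniform continuity of $g$ on bounded sets.
\end{proof}

\subsection{Composition with a fixed universal function}
The left composition problem in \cite{CMM} is posed for an individual function $f$, and for an Abel universal $f$ every non-constant entire $g$ works. For $f\in\UT(\Omega)$, consider the set
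\[
\mathcal G_f=\{g\in H(\C):g\circ f\in\UT(\Omega)\}.
\]
It is always large in the sense of category and always small in the sense of measure. Recall that a Borel set $B\subset H(\C)$ is \emph{Haar null} \cite{Ch} if some Borel probability measure on $H(\C)$ vanishes on every translate of $B$.

\begin{theorem}\label{thm-fixed}
For every $f\in\UT(\Omega)$, the set $\mathcal G_f$ is a dense $G_\delta$ subset of $H(\C)$ and is Haar null. In particular, no non-empty subset of $\UT(\Omega)$ is invariant from the left under all non-constant entire functions.
\end{theorem}

\begin{proof}
The set $\mathcal G_f$ is the intersection of the open sets
\[
O_k=\bigcup_{n\geq k}\{g\in H(\C):\|S_n(g\circ f)-h_k\|_{K_k}<1/k\},\qquad k\geq1.
\]
Let $g_0\in H(\C)$ and let $X$ be a closed disc. Choose $c\in\C$ such that $K_k+c$ does not meet $X$. By Runge's theorem there are polynomials $g$, arbitrarily close to $g_0$ on $X$, with $|g(z+c)-h_k(z)|<1/k$ on $K_k$. By Proposition \ref{prop-tame}, $S_nf(z)\to z+c$ uniformly on $K_k$ along a tame set. Along this set $S_n(g\circ f)(z)\to g(z+c)$ uniformly on $K_k$, by Lemma \ref{lem-mult}, so that $g\in O_k$. Thus each $O_k$ is dense, and Baire's theorem gives the first assertion.

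The Taylor series of $f$ has finite radius of convergence. Let $\mu$ be the measure given by Lemma \ref{lem-random} for $\psi=f$. For every $g\in H(\C)$ and $\mu$-almost every $v$, the function $(g+v)\circ f$ has no tame set, and so $g+v\notin\mathcal G_f$. Hence $\mathcal G_f$ is Haar null.
\end{proof}

\begin{remark}{\rm
On the disc, the functions that we have shown not to be universal are not even universal in the weaker sense of \cite{Luh,CP}, where $K$ is required to be disjoint from $\overline\D$. Indeed, Lemma \ref{lem-lagrange} only adds a distant segment to $K$, so Proposition \ref{prop-tame} holds for that class as well. Moreover, the disc in the proof of Proposition \ref{prop-nondense} and the points $z_1,z_2$ in Proposition \ref{prop-right} can be chosen outside $\overline\D$. In particular, this larger class contains no algebra either.}
\end{remark}

\section{A residual set of universal Taylor series invariant under the automorphisms of the disc}\label{sec-res}

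Theorem \ref{thm-fixed} has no counterpart for automorphisms acting from the right. The following result is the analogue of \cite[Theorem 5.1]{CMM}, from which we borrow the idea of treating a whole neighbourhood of an automorphism at once.

\begin{theorem}\label{thm-residual}
The set $\mathcal V$ of all $f\in H(\D)$ such that $f\circ\Phi\in\UT(\D)$ for every $\Phi\in\Aut(\D)$ is residual in $H(\D)$.
\end{theorem}

\begin{proof}
Fix $k\geq1$ and choose $R$ with $K_k\subset D(0,R)$. Let $K'$ be the set associated with $K_k$ in \eqref{eq-cofinal}. We regard automorphisms of $\D$ as M\"obius maps of the sphere; they preserve the complement of $\D$. Hence there is a compact neighbourhood $\mathcal N_k$ of the identity in $\Aut(\D)$ such that every $\tau\in\mathcal N_k$ satisfies
\[
|\tau|\leq3R\ \text{ on }\overline{D(0,2R)},\qquad\tau(K_k)\subset K',\qquad\|h_k\circ\tau-h_k\|_{K_k}\leq\frac1{3k}.
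\]
By compactness of $\mathcal N_k$, the set
\[
O_k=\bigcup_{n\geq k}\Bigl\{f\in H(\D):\sup_{\tau\in\mathcal N_k}\|S_n(f\circ\tau)-h_k\|_{K_k}<\frac1k\Bigr\}
\]
is open.

By Runge's theorem, the polynomials $p$ with $\|p-h_k\|_{K'}\leq1/(3k)$ are dense in $H(\D)$. For such a $p$ we have $\|p\circ\tau-h_k\|_{K_k}\leq2/(3k)$ for all $\tau\in\mathcal N_k$. The functions $p\circ\tau$ are holomorphic and uniformly bounded on $D(0,2R)$, so their Taylor series converge on $K_k$ uniformly with respect to $\tau$. Thus $p\in O_k$, and $O_k$ is dense.

Countably many translates $\Phi_{k,i}\circ\mathcal N_k$, $i\geq1$, cover $\Aut(\D)$, and each map $f\mapsto f\circ\Phi_{k,i}$ is a homeomorphism of $H(\D)$. By Baire's theorem, the functions $f$ with $f\circ\Phi_{k,i}\in O_k$ for all $k$ and $i$ form a dense $G_\delta$ set. If $f$ is such a function and $\Phi\in\Aut(\D)$, then for every $k$ there is $n\geq k$ with $\|S_n(f\circ\Phi)-h_k\|_{K_k}<1/k$. Hence $f\in\mathcal V$.
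\end{proof}

The set $\mathcal V$ is the largest subset of $\UT(\D)$ that is invariant under $\Aut(\D)$. Unlike $\UT(\D)$, it is far from stable under the addition of polynomials: by Remark \ref{rem-mobius}, it meets every line $\{f+\lambda z:\lambda\in\C\}$ in a polar set of parameters.

\end{document}
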